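# Wild Hitchin metrics and quiver varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moduli space of meromorphic connections on the Riemann sphere carries the Biquard–Boalch hyperkähler metric, and contains an open subset of connections on the trivial bundle. When there is one irregular pole, this subset is a Nakajima quiver variety. We prove that, as the exponents tend to zero, the rescaled Biquard–Boalch metric converges to Nakajima's metric. The rank, the order of the pole and the unramified irregular type are arbitrary, and the exponents are generic and semisimple. With several irregular poles the limit is a complete hyperkähler metric built from Nahm's equations on a tree.

## 1. Introduction

Consider rank two connections on $\mathbb P^1$ with one pole of order three and one simple pole, as in the Lax pair of the fourth Painlevé equation. Their moduli space $\mathcal M$ is a complete hyperkähler four-manifold, by wild nonabelian Hodge theory [BB]. The open subset $\mathcal M^*$ where the bundle is trivial is the quiver variety of a triangle [Bo2]. So $\mathcal M^*$ has a complete hyperkähler metric of its own, the $A_2$ ALE metric. The two metrics are different: the first is defined by a nonlinear PDE with irregular singularities, and the second by linear algebra.

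Boalch [Bo2] extended this quiver description to complete $k$-partite graphs with legs. Hiroe and Yamakawa [HY] proved his claim for a pole of any order. A stated motivation of [Bo2] was that Nakajima's metric should approximate the metric of [BB]. The aim of this article is to prove this. Roughly, the main result is the following; the precise version is Theorem 2.

**Theorem 1.** *Fix unramified irregular types and generic semisimple exponents at finitely many points of $\mathbb P^1$. Multiply the exponents and the parabolic weights by $t>0$, and let $g_t$ be the Biquard–Boalch metric.*

1. *If at most one pole is irregular then, as $t\to0$, $g_t/t$ converges smoothly on compact subsets of $\mathcal M^*$ to Nakajima's metric for Boalch's quiver.*
2. *In general, scale the local coordinate in each further irregular type by $e^{-\ell/t}$, with $\ell>0$. Then $g_t/t$ converges to a complete hyperkähler metric on $\mathcal M^*$, built from quiver representations and Nahm's equations on intervals of the chosen lengths $\ell$.*

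*In both cases the error is $O(\sqrt t)$, locally uniformly.*

Earlier results of this kind concern simple poles. Heller, Heller and Traizet [HHT] treated a symmetric four-punctured case. Fredrickson and Yae [FY], and Heller, Heller and Meneses [HHM1], obtained the hyperpolygon metrics in rank two. The last three authors then obtained the star-shaped quivers with full flags in any rank [HHM2]. Their result is finer than ours in that it gives analyticity in $t$. We know of no earlier result with an irregular pole.

The second part covers spaces $\mathcal M^*$ that are not quiver varieties, such as the $D_2$ example mentioned in [Bo2]. For poles of order at most two, the limit metrics are those discussed in [Bo3] and constructed by Hausel, Wong and Wyss [HWW]. The theorem shows how they arise from Hitchin's equations.

In physics, Boalch's quivers are the proposed three-dimensional mirrors of Argyres–Douglas theories [Xi]. Part 1 is the metric statement behind that proposal.

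The proof gives a meaning to each part of the quiver. An edge between two exponential factors $q,q'$ is a square integrable harmonic form for $d+d(q-q')$. A leg is a solution of Nahm's equations on a cylindrical end, as in [Bi, HHM2]. The moment map equations say that the fluxes balance. From these pieces we build a metric that is uniformly close to the harmonic one, which gives an upper bound for $g_t$. The holomorphic symplectic form then turns the upper bound into a lower bound, so no linearized operator has to be inverted uniformly in $t$.

We do not treat ramified irregular types or exponents with a nilpotent part. Two auxiliary results are proved in the appendices.

## 2. Connections and harmonic metrics

### 2.1. Formal data

Let $V=\mathbb C^n$ with its standard hermitian form, let $G=\mathrm{GL}(V)$ and let $\mathfrak g=\mathrm{Lie}(G)$. Fix distinct points $z_0=\infty,z_1,\dots,z_m$ of $\mathbb P^1$. For each $j$ fix:

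- a diagonal polynomial $Q_j(w)$ without constant term, with centralizer $H_j\subset G$;
- a diagonal matrix $\Lambda_j$, with $H_j$-orbit $\mathcal O_j\subset\mathfrak h_j=\mathrm{Lie}(H_j)$;
- a real diagonal matrix $\Theta_j$, scalar on each simultaneous eigenspace of $Q_j$ and $\Lambda_j$.

We assume $\sum\operatorname{tr}\Lambda_j=\sum\operatorname{tr}\Theta_j=0$, and the usual genericity condition:

$(\ast)$ *If $0<r<n$ and $r$ diagonal entries are chosen from each $\Lambda_j$, the sum of all the chosen entries is nonzero.*

Choose $\ell_j>0$ for each $j\ge1$ with $Q_j\neq0$, and otherwise put $\ell_j=0$. Set
$$w_0=z,\qquad w_j=e^{-\ell_j/t}/(z-z_j).$$
Let $\mathcal M_t$ be the moduli space of meromorphic connections on degree zero bundles, with poles only at the $z_j$, that are formally isomorphic at $z_j$ to
$$d+dQ_j(w_j)+t\Lambda_j\,dw_j/w_j .$$
The parabolic weights are those of the *model metric* $|w_j|^{2t(\operatorname{Re}\Lambda_j-\Theta_j)}$ in this frame. We always take $t$ small. Then the exponents are nonresonant. By $(\ast)$ and the residue theorem, every such connection is irreducible. Let $\mathcal M_t^*\subset\mathcal M_t$ be the open subset where the bundle is trivial, and put $X=\mathbb P^1\setminus\{z_j\}$.

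### 2.2. The Biquard–Boalch metric

Subscripts $\pm$ denote hermitian and antihermitian parts. Gauge transformations act by $g\cdot\nabla=g\nabla g^{-1}$. For a $\mathfrak g$-valued one-form $c$, with components $c_1,c_2$ in an orthonormal coframe, put
$$|c|^2=\sum\operatorname{tr}c_k^\dagger c_k,\qquad \{c\}=\sum[c_k,c_k^\dagger].$$
Inner products are real. On one-forms we have the conformally invariant structure
$$\|c\|^2=\int|c|^2,\qquad \Omega(c,c')=\int\operatorname{tr}(c\wedge c'),\qquad Jc=*c^\dagger .$$
Thus $\Omega(c,Jc)=\|c\|^2$ and $|\Omega(c,c')|\le\|c\|\|c'\|$.

Write a connection on a hermitian bundle as $\nabla=D+\psi$, with $D$ unitary and $\psi$ hermitian. Its *tension* is $\tau(\nabla)=D^*\psi$, and the metric is *harmonic* if the tension vanishes. Expanding gives
$$\tau(\nabla+c)=\tau(\nabla)+(\nabla^*c)_+-\tfrac12\{c\}.\tag{1}$$
A one-form $c$ is *harmonic* if $\nabla c=0=\nabla^*c$. This condition is preserved by $J$.

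We use the following results of [BB] (see also [Sa]).

- Each point of $\mathcal M_t$ has a harmonic metric $h$ that is mutually bounded with the model metrics near the poles. It is unique up to scale.
- The space $\mathcal M_t$ is hyperkähler. Its tangent space is the space of $L^2$ harmonic one-forms for $h$, with the metric $g_t$ and the holomorphic symplectic form $\Omega_t$ given by the formulae above.
- Suppose a family of connections is written in a smooth gauge in which, near each pole, it agrees to infinite order with the fixed normal form. Then its tangent vector is the harmonic projection of its derivative.

Normalizing the weights to lie in $[0,1)$, as in [BB], only changes the choice of lattice.

### 2.3. Nahm's equations

Let $\theta\in\mathbb R/2\pi\mathbb Z$. The connection $d+\alpha(s)ds+\gamma(s)d\theta$ is flat with zero tension exactly when
$$\gamma'+[\alpha,\gamma]=0,\qquad \alpha_+'+[\alpha_-,\alpha_+]+[\gamma_-,\gamma_+]=0 .$$
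These are Nahm's equations. If they hold, the form
$$t\,\alpha(t\sigma)\,d\sigma+t\,\gamma(t\sigma)\,d\theta\tag{2}$$
also defines a flat connection with zero tension, on the cylinder with coordinate $\sigma+i\theta$. This rescaling multiplies $\|\cdot\|^2$ and $\Omega$ by $t$.

Given a solution, put $R=-i\gamma(0)$. Let $g(s)$ be the gauge transformation with $g(0)=1$ that takes $d+R(ds+i\,d\theta)$ to the solution. We use two complete hyperkähler manifolds. Each consists of solutions modulo unitary gauge transformations that are trivial at the finite endpoints.

1. *The interval $[0,\ell]$* [Kr1]. The map $(\alpha,\gamma)\mapsto(\Gamma,R)$, with $\Gamma=g(\ell)$, is a biholomorphism onto $G\times\mathfrak g$. Here $\Gamma=Pe^{\ell R}$, where $P$ is the parallel transport of $\alpha$. Read from the other end, with $(s,\theta)$ replaced by $(\ell-s,-\theta)$, the same solution has data $(\Gamma^{-1},-\Gamma R\Gamma^{-1})$.
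2. *The half-line* [Kr2, Bi, Ko]. Take $\mathfrak h_j$-valued solutions converging exponentially to $(\Theta_j,i\Lambda_j)$. Then $R$ is a biholomorphism onto $\mathcal O_j$. Each solution is equivalent to the constant one by a complex gauge transformation that is bounded, with bounded inverse.

Locally, solutions can be chosen to depend smoothly on the point, with exponential convergence also for their derivatives. The unitary group at an endpoint acts with real moment map $-2\pi\alpha_+(0)$ and complex moment map $2\pi iR$.

## 3. Relation to quivers

### 3.1. Edges as harmonic forms

Let $Q(w)$ be a diagonal polynomial without constant term, with centralizer $H$. Write $V=\bigoplus V_k$, where $Q$ acts on $V_k$ by $q_k$ and the $q_k$ are distinct. A subscript $\mathfrak h$ denotes the block diagonal part. Put $\nabla_Q=d+dQ$, which has zero tension.

The group $B=1+w^{-1}\mathfrak g[[w^{-1}]]$ acts on $\mathfrak g[w]dw$ by conjugation and truncation. Let $\mathcal O_B$ be the orbit of $dQ$. Consider the graph with $\deg(q_k-q_l)-1$ edges between $k$ and $l$. Let $\mathbb V$ be the space of representations of its double on the $V_k$.

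By [Bo2, HY] there is an $H$-equivariant algebraic symplectomorphism
$$A_Q:\mathbb V\to\mathcal O_B,\qquad A_Q(0)=dQ.$$
Moreover the connection
$$d+A_Q(y)+R\,dw/w+f(1/w)\,d(1/w)\tag{3}$$
has formal exponent $R_{\mathfrak h}+\nu(y)$ at infinity. Here $\nu$ is a nonzero multiple of the quadratic moment map on $\mathbb V$.

Regard $p=(y,R,f)$ as a parameter, with $f$ in the Banach space of bounded holomorphic functions on a disc $|1/w|<1/\rho$. The next lemma is the straightening device of [Bo1], with parameters.

**Lemma 1.** *For small $p$ there is a smooth map $g_p:\mathbb P^1\to G$, equal to $1$ at $\infty$ and on $|w|\le2\rho$, which takes (3) to*
$$\nabla_Q+(R_{\mathfrak h}+\nu(y))\,dw/w+(\text{a Schwartz form})$$
*near infinity. The map $g_p$ and the Schwartz form depend holomorphically and equivariantly on $p$, and are trivial at $p=0$.*

*Proof.* There is a unique formal transformation in $B$ to the normal form. To find it, first use a local section of $B\to\mathcal O_B$ to reduce $A_Q(y)$ to $dQ$. Then remove the remaining terms order by order. On the off-diagonal blocks this divides by the leading coefficient of $d(q_k-q_l)$. On $\mathfrak h$ it inverts operators $N\pm\operatorname{ad}(R_{\mathfrak h}+\nu(y))$, with integers $N\ge1$.

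So the coefficients $c_N(p)$ of its logarithm are bounded and holomorphic on one fixed ball, and vanish at $p=0$. They are equivariant by uniqueness. Put
$$g_p=\exp\sum_N\chi(|w|/\rho_N)\,c_N(p)\,w^{-N},$$
where $\chi$ is a cutoff vanishing on $[0,1]$ and the $\rho_N\ge 2\rho$ increase fast enough, as in Borel's lemma. $\square$

Let $\mathcal H$ be the space of block off-diagonal $L^2$ one-forms on $\mathbb C$ that are harmonic for $\nabla_Q$. Take $R=f=0$ in Lemma 1, and let $a^0(y)$ be the part of the transformed connection that is linear in $y$. It is a closed Schwartz form on $\mathbb C$. It is off-diagonal, by equivariance under the centre of $H$. By Appendix A there is a Schwartz function $u(y)$, linear and equivariant in $y$, with
$$a(y):=a^0(y)-\nabla_Qu(y)\in\mathcal H .$$

**Proposition 2.** *The map $a:\mathbb V\to\mathcal H$ is an isomorphism, and*
$$2\pi i\,\nu(y)+\int(a(y)\wedge a(y))_{\mathfrak h}=0.\tag{4}$$

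*Proof.* Apply $e^{\sqrt t\,u(y)}g_p$ to $d+A_Q(\sqrt t\,y)$. The result is $\nabla_Q+c$, where $c=\sqrt t\,a(y)+O(t)$, and $c$ is asymptotic to $t\nu(y)\,dw/w$. Flatness gives $dc_{\mathfrak h}+(c\wedge c)_{\mathfrak h}=0$. Integrate, and take the coefficient of $t$, to obtain (4).

If $a(y)=0$, then (4) gives $\nu(y+y')=\nu(y')$ for all $y'$. As $\nu$ is a moment map, $y$ is fixed by $H$, so $y=0$. Finally $\dim\mathcal H\le\dim\mathbb V$ by Appendix A. $\square$

The operator $J$ exchanges the blocks $(k,l)$ and $(l,k)$ of $\mathcal H$. Choose orthonormal bases of scalar harmonic forms for $k<l$. This identifies $\mathcal H$ with the flat hyperkähler space of the quiver. Its real moment map is $-\frac12\int\{a\}_{\mathfrak h}$, and its complex moment map is $\int(a\wedge a)_{\mathfrak h}$. From now on we identify $\mathbb V$ with $\mathcal H$ using $a$.

### 3.2. The limit space

Define a tree as follows.

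- The vertices are $0$ and those $j\ge1$ with $Q_j\ne0$.
- Each vertex $j\ne0$ is joined to $0$ by an edge of length $\ell_j$.
- Each pole $z_j$ contributes a half-line. It is attached at $j$ if $j$ is a vertex, and at $0$ otherwise.

At a vertex $v$ put the space $\mathcal H_v$ of $Q_v$. On each edge $e$ put the corresponding Nahm space. Let $\mathcal N$ be the hyperkähler quotient of the product by $\prod_v(H_v\cap U(n))$.

Thus a point of $\mathcal N$ is represented by $x=(y_v,x_e)$ satisfying, at each vertex $v$,
$$\sum_{e\text{ at }v}(R_e)_{\mathfrak h_v}=\nu(y_v),\tag{5}$$
$$2\pi\sum_{e\text{ at }v}(\alpha_e(0)_+)_{\mathfrak h_v}+\tfrac12\int\{a_v\}_{\mathfrak h_v}=0 .\tag{6}$$
Here $a_v=a(y_v)$, and each edge is read outwards from $v$. Let $Z$ be the set of solutions of (5) alone, and put $\mathbf H=\prod H_v$.

**Lemma 3.** *A semisimple element of $\mathbf H$, or of its Lie algebra, that fixes a point of $Z$ is a scalar.*

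*Proof.* Let $(\Pi_v)$ be one of its spectral projections. The $\Pi_v$ are conjugate along the finite edges, so they have a common rank $r$. Each $\Pi_v$ commutes with $a_v$ and with the $R_e$ at $v$. In particular $\operatorname{tr}(\Pi_v\nu(y_v))=0$, by (4).

Pair (5) with $\Pi_v$ and sum over $v$. The finite edges cancel. What remains is a vanishing sum of $r$ eigenvalues from each $\Lambda_j$. By $(\ast)$, $r=0$ or $n$. $\square$

**Proposition 4.** *$\mathcal N$ is a complete hyperkähler manifold, and $\mathcal N\to Z/\mathbf H$ is a biholomorphism.*

*Proof.* By Lemma 3 the compact group acts freely modulo scalars, which gives the first claim.

Use the coordinates $(P,R)$ on the finite edges. Then $Z$ is an affine variety. Closed orbits have reductive stabilizers, which consist of scalars by Lemma 3. So all orbits have the same dimension and are closed. Convexity of the Kempf–Ness function shows that $\mathcal N\to Z/\mathbf H$ is an open embedding.

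For surjectivity we follow [Ma, HWW]. Replace each $\mathcal O_j$ by its leg (Appendix B). On an orbit, the Kempf–Ness function is then $F$ plus a real combination of functions $\log|\chi|$, for characters $\chi$. Here $F$ is a positive quadratic form on the flat factors, plus
$$2\pi\int\left(\tfrac12|\alpha_+|^2+\tfrac14|\gamma|^2\right)ds$$
for each finite edge. The norms of $P^{\pm1}$ and $R$ are $O(e^{C\sqrt F})$. Hence $F$ is proper, and every regular function is $O(e^{C\sqrt F})$ for some $C$. On a closed free orbit the characters are regular functions, so $\log|\chi|=O(1+\sqrt F)$. The Kempf–Ness function therefore attains its minimum. $\square$

### 3.3. The main theorem

Let $x\in Z$. For $j\ge1$ let $(\Gamma_j,R_j)$ be the data on the edge leaving $0$ towards $z_j$. If $Q_j=0$, put $\Gamma_j=1$ and $A_{Q_j}=0$. Define
$$\nabla_t(x)=d+A_{Q_0}(\sqrt t\,y_0)+\sum_{j\ge1}\Big(\Gamma_j^{-1}A_{Q_j}(\sqrt t\,y_j)\Gamma_j+tR_j\frac{dw_j}{w_j}\Big),\tag{7}$$
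where $A_{Q_j}$ is written in the coordinate $w_j$.

Equation (5) says exactly that the formal exponents are $t$ times the residues $R_e\in\mathcal O_j$ on the half-lines. Every connection in $\mathcal M^*_t$ has the form (7), uniquely up to $\mathbf H$. This is the description of [Bo1, §2] and [HY]. So we obtain an open holomorphic embedding
$$\iota_t:\mathcal N\xrightarrow{\ \sim\ }\mathcal M_t^*\subset\mathcal M_t .$$

**Theorem 2.** *Let $(g,\Omega)$ be the hyperkähler structure of $\mathcal N$. On each compact subset of $\mathcal N$,*
$$|t^{-1}\iota_t^*g_t-g|_g\le C\sqrt t$$
*for all small $t$. Moreover $t^{-1}\iota_t^*(g_t,\Omega_t)\to(g,\Omega)$ in $C^\infty_{\rm loc}$. In particular $(\mathcal M_t,g_t/t)$ converges to $(\mathcal N,g)$ in the pointed Cheeger–Gromov sense.*

*If $Q_j=0$ for all $j\geq1$, then $g$ is, up to a universal constant factor, Nakajima's metric [Na] for the quiver of [Bo2, HY]. Its complex parameters are determined by the $\Lambda_j$, and its real parameters by the $\Theta_j$ in the same way.*

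The last assertion is immediate from what precedes. In that case the tree has one vertex. Proposition 2 gives the centre of the quiver, Appendix B gives the legs, and the quotient may be taken in stages. The convergence is proved in §§4–5.

**Example.** In rank two, take a single pole of order four, or poles of orders $3,1$, or poles of orders $2,1,1$. These are the Hitchin spaces of Painlevé II, IV and V. The limits are the ALE spaces of types $A_1$, $A_2$ and $A_3$.

**Example.** Take a single pole, with $Q$ of degree $d\geq2$ and regular leading coefficient. The quiver has $n$ nodes of dimension one, and $d-1$ edges between each pair. The limit is an explicit toric hyperkähler metric.

**Example.** Take two poles of order two in rank two. The limit is the quotient of Kronheimer's $T^*G$ by two maximal compact tori. This is the $D_2$ space of [Bo2].

## 4. Approximate harmonic metrics

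Throughout, $x$ ranges over a compact set, and constants are independent of $x$ and $t$.

### 4.1. A good gauge

At a vertex $v$ use the coordinate $w=w_v$. Each edge $e$ at $v$ corresponds to a point $p_e$ of the $w$-sphere. These points are $\infty,z_1,\dots,z_m$ if $v=0$, and $\infty,0$ otherwise. Put
$$\sigma+i\theta=\log w\ \text{ near }\infty,\qquad \sigma+i\theta=-\log(w-p_e)\ \text{ near a finite }p_e .$$
For a large fixed $\sigma_0$, the regions $\sigma\ge\sigma_0$ are disjoint cylinders, the *necks*. On the neck of an edge of length $\ell$, the coordinates $\sigma$ from the two ends add up to $\ell/t$.

Cut the finite necks in the middle. This divides $X$ into pieces $X_v$. Let $Y_v\subset X_v$ be the compact core obtained by removing the regions $\sigma>\sigma_0+1$. Give $X$ a conformal metric that is fixed on the cores and equals $d\sigma^2+d\theta^2$ on the necks. Extend $\sigma$ to a bounded function on the cores. Let $\chi_e$ be a cutoff on the neck $e$, equal to $1$ for $\sigma\ge\sigma_0+1$. Write $\nabla_v=d+dQ_v$.

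**Proposition 5.** *For $x\in Z$ there is a smooth gauge on $X$, locally smooth in $x$, in which $\nabla_t(x)$ is given on each $X_v$ by*
$$\nabla=\nabla_v+\sqrt t\,a_v+\sum_e\chi_en_e+\eta .\tag{8}$$
*It has the following properties.*

1. *The form $n_e$ is the rescaling (2) of the Nahm solution at a point $\tilde x_e=x_e+O(\sqrt t)$. This estimate also holds for derivatives in $x$.*
2. *The form $\eta$, and its first derivatives on $X$ and in $x$, are $O(te^{-\sigma/2})$. On the neck at $w=\infty$ they are $O(te^{-N\sigma})$ for every $N$.*
3. *The standard metric in this gauge is mutually bounded with the model metrics near the poles.*

*Proof.* On $X_v$, conjugate (7) by $\Gamma_v$, with $\Gamma_0=1$. It becomes
$$d+A_{Q_v}(\sqrt t\,y_v)-t\sum_{p_e\ne\infty}R_e\frac{dw}{w-p_e}+r .$$
The form $r$ comes from the other vertices. It is holomorphic on $X_v$ and at its poles, and is exponentially small in $1/t$. On a half-neck $\sigma\le\ell/2t$ its largest term is $O(e^{\sigma-\ell/t})$, which is $O(te^{-\sigma/2})$.

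Apply $\kappa_v=e^{\sqrt t\,u(y_v)}g_p$, with $g_p$ from Lemma 1. Here $p=(\sqrt t\,y_v,O(t),O(t))$. The result is
$$\nabla_v+\sqrt t\,a_v+t\sum_e\chi_e\tilde R_e(d\sigma+i\,d\theta)+\eta,\qquad \tilde R_e=\kappa_v(p_e)R_e\kappa_v(p_e)^{-1}.$$
For the edge at $\infty$ we have used (5) and $\kappa_v(\infty)=1$. A one-form that is smooth at $p_e$ is $O(e^{-\sigma})$ in the cylindrical metric. So $\eta$ satisfies property 2, and is even $O(te^{-\sigma})$ on the infinite necks.

On a finite neck, interpolate $\kappa_v$ to its constant value $\kappa_v(p_e)$ near $\sigma=\ell/4t$. The resulting error is $O(\sqrt t\,e^{-\sigma})$ and is supported in $\sigma\ge\ell/4t$, so it can be absorbed in $\eta$. The frames from the two ends now differ by the constant matrix
$$\tilde\Gamma_j=\kappa_j(0)\,\Gamma_j\,\kappa_0(z_j)^{-1}.$$
The matrices $\tilde R_e$ and $\tilde\Gamma_j$ define the points $\tilde x_e$.

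Finally, let $g_e(s)$ be the transformation of §2.3 for $\tilde x_e$, and apply $g_e(t\sigma)$ on each neck. On a finite neck this joins the two frames, since $g_e(\ell_j)=\tilde\Gamma_j$. Read from either end, $g_e(t\sigma)^{\pm1}=1+O(t\sigma e^{Ct\sigma})$. So it can be cut off to $1$ in $\sigma_0\le\sigma\le\sigma_0+1$, with error $O(t)$.

This transformation turns $t\tilde R_e(d\sigma+i\,d\theta)$ into $n_e$. At a finite $p_e$ the terms $dQ_v$ and $a_v$ are $O(e^{-\sigma})$, so conjugating them costs $O(te^{-\sigma/2})$. At $\infty$, $g_e$ commutes with $dQ_v$, and the other terms decay faster than any exponential in $\sigma$. All these bounds can be differentiated. This proves properties 1 and 2.

On a half-line, $g_e(s)$ is the product of a bounded gauge transformation with bounded inverse, $\exp(s(\Lambda_j-\Theta_j))$, and a constant matrix conjugating $\tilde R_e$ to $\Lambda_j$. This gives property 3. $\square$

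Now suppose that $x$ also satisfies (6). Put $\tau=\tau(\nabla)$ and $L=4\log(1/t)$.

**Lemma 6.** *On each $X_v$,*
$$|\tau|\le Cte^{-\sigma/2},\qquad \Big|\int_{X_v}\tau_{\mathfrak h_v}\Big|\le Ct^{3/2}.$$

*Proof.* Apply (1) to $\nabla_v$ and $c=\nabla-\nabla_v$. The term of order $\sqrt t$ vanishes, because $a_v$ is harmonic. The terms involving $n_e$ alone cancel where $\chi_e=1$, by Nahm's equations. The commutator of $n_e$ with $dQ_v^\dagger$ vanishes on the neck at $\infty$, and is $O(te^{-\sigma})$ on the others. Every other term is $O(te^{-\sigma/2})$. This proves the first bound.

By that bound, the region $\sigma>L$ contributes $O(t^3)$ to the integral. On the rest of $X_v$ use
$$\tau_{\mathfrak h_v}=\big((d^*c)_+-\tfrac12\{c\}\big)_{\mathfrak h_v}.$$
The divergence theorem gives
$$\int_{X_v}\tau_{\mathfrak h_v}=-t\Big(2\pi\sum_e\alpha_e(0)_++\tfrac12\int\{a_v\}\Big)_{\mathfrak h_v}+O(t^{3/2}).$$
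The bracket vanishes by (6). $\square$

### 4.2. The harmonic metric

In the gauge (8), write the harmonic metric as $h=e^{2\xi}$. The hermitian function $\xi$ is bounded, by property 3. Let $\bar\xi_v$ be the mean of $\xi_{\mathfrak h_v}$ over $Y_v$. Scale $h$ so that $\operatorname{tr}\bar\xi_0=0$.

**Proposition 7.** $\sup_X|\xi|\le C\sqrt t$.

*Proof.* Put $M=\sup|\xi|$ and $E=t^{-1/2}\|\nabla\xi\|$.

*Step 1: an energy inequality.* This is the standard argument of [Do, Si]. Put $\nabla^{(r)}=e^{r\xi}\cdot\nabla$, so that $\tau(\nabla^{(1)})=0$. Differentiate $\tau(\nabla^{(r)})$ using (1), pair with $\xi$, and integrate over $0\le r\le1$. With $\Delta=d^*d$, this gives
$$\tfrac12\Delta|\xi|^2+\int_0^1|\nabla^{(r)}\xi|^2dr=\langle\tau,\xi\rangle .\tag{9}$$
Since $\xi$ is hermitian, $|\nabla^{(r)}\xi|\ge|d|\xi||$. Hence, in the weak sense,
$$\Delta|\xi|\le|\tau|.\tag{10}$$
Also $\nabla^{(r)}\xi=e^{r\operatorname{ad}\xi}\nabla\xi$. So the integral in (9) is at least $|\nabla\xi|^2/(1+4M)$.

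Multiply (9) by $\chi^2$, where $\chi$ is a compactly supported cutoff, and integrate. The Laplacian term is bounded by $2M\|d\chi\|\,\|\chi\,d|\xi|\|$. Since the ends are cylinders, we can let $\chi\to1$ with $\|d\chi\|\to0$. Thus $E$ is finite and
$$tE^2\le(1+4M)\int_X\langle\tau,\xi\rangle .\tag{11}$$

*Step 2: the right hand side.* The hermitian solutions of $\nabla_v\xi=0$ on $Y_v$ are the constants in $\mathfrak h_v$. The Poincaré inequality therefore bounds $\xi-\bar\xi_v$ by $\nabla_v\xi$ in $L^2(Y_v)$.

On the necks, $|d|\xi-\bar\xi_v||\le|\nabla_v\xi|$. Apply the one-dimensional Hardy inequality with weight $e^{-\sigma/2}$. Since $|\nabla-\nabla_v|\le C\sqrt t$ on $X_v$, we obtain
$$\int_{X_v}e^{-\sigma/2}|\xi-\bar\xi_v|^2\le C\int_{X_v}e^{-\sigma/2}|\nabla_v\xi|^2\le Ct(E+M)^2 .\tag{12}$$
In (11), write $\xi=\bar\xi_v+(\xi-\bar\xi_v)$ on each $X_v$ and use Lemma 6. The result is
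$$E^2\le C\sqrt t\,(1+M)(E+M).\tag{13}$$

*Step 3: coercivity.* We claim that, for small $t$,
$$M\le C(E+t).\tag{14}$$
Suppose not. Then there is a sequence with $t\to0$ and $(E+t)/M\to0$. Put $\zeta=\xi/M$. By (10) and Lemma 6,
$$\sup|\zeta|=1,\qquad\|\nabla\zeta\|=o(\sqrt t),\qquad\Delta|\zeta|\le o(1)\,e^{-\sigma/2}.$$
Pass to a subsequence such that $x$ converges and $\bar\zeta_v\to\zeta_v$. We show that $(\zeta_v)$ fixes the limit point.

First consider the form $b=[a_v,\bar\zeta_v]$, which is harmonic for $\nabla_v$. Let $\chi$ cut off between $\sigma=L$ and $\sigma=L+1$. Pair $\chi b$ with
$$\nabla\zeta=\nabla_v\zeta+\sqrt t\,[a_v,\zeta]+O(t).$$
The left side gives $o(\sqrt t)$. The first term on the right gives $O(e^{-L})$, after integration by parts. By (12), the second gives $\sqrt t\,(\|b\|^2+o(1))$. So $\|b\|\to0$, and in the limit $[a_v,\zeta_v]=0$.

Next let $\bar\zeta_e(s)$ be the mean of $\zeta$ over the circle $\sigma=s/t$ of a neck. On the neck at $w=\infty$, take the mean of the $\mathfrak h_v$-part, on which $dQ_v$ acts trivially. Where $\sigma\ge L$, measured from both ends if the neck is finite, the remaining terms of (8) other than $n_e$ are $O(t^3)$. Hence, on the corresponding part of any bounded $s$-interval,
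$$\int\Big(|\bar\zeta_e'+[\tilde\alpha_e,\bar\zeta_e]|^2+|[\tilde\gamma_e,\bar\zeta_e]|^2\Big)ds\le \frac Ct\|\nabla\zeta\|^2+o(1)\to0 .$$
Integrating $d|\zeta-\bar\zeta_v|$ from the core to $\sigma=L$ gives $\bar\zeta_e(tL)-\bar\zeta_v=O(L\sqrt t)$. So $\bar\zeta_e$ converges uniformly on bounded intervals. The limit is parallel for $\alpha_e$, commutes with $\gamma_e$, and equals $\zeta_v$ at each endpoint $v$.

Thus $(\zeta_v)$ fixes the limit point. It is a scalar by Lemma 3, and it is zero by our normalization.

By (12), $\zeta\to0$ in $L^2$ on the cores. We also have $\|d|\zeta|\|=o(\sqrt t)$. So the circle means of $|\zeta|$ vary by $o(1)$ along any piece of neck of length $O(1/t)$. Consequently $|\zeta|\to0$ in $L^2$ on unit discs, uniformly over the cores, the finite necks and the parts $\sigma\le1/t+1$ of the infinite necks. The mean value inequality for $\Delta|\zeta|\le o(1)$ now gives uniform convergence to zero, except possibly on the ends $\sigma>1/t$.

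On those ends, $|\zeta|+o(1)e^{-\sigma/2}$ is bounded and subharmonic, for a suitable positive coefficient $o(1)$. So it is bounded by its supremum on $\sigma=1/t$. Hence $\sup|\zeta|\to0$. This contradiction proves (14).

*Step 4.* If $E\le t$, the proposition follows from (14). Otherwise $M\le CE$, and (13) gives $E\le C\sqrt t\,(1+E)$. For small $t$ this forces $E\le C\sqrt t$, and so $M\le C\sqrt t$. $\square$

## 5. Comparison of the metrics

We now finish the proof of Theorem 2.

Let $\dot x$ be a unit tangent vector to $\mathcal N$. Represent it by horizontal data $(\dot a_v,\dot\alpha_e,\dot\gamma_e)$, so that
$$\sum_v\|\dot a_v\|^2+2\pi\sum_e\int(|\dot\alpha_e|^2+|\dot\gamma_e|^2)\,ds=1 .$$
Choose the local families of Nahm solutions in Coulomb slices through the given point. Their derivatives are then these horizontal data. This can be done uniformly on compact sets.

Let $b$ be the derivative of (8) along a curve in $Z$ tangent to these data. It is a closed one-form, and on $X_v$
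$$b=\sqrt t\,\dot a_v+\sum_e\chi_e\dot n_e+\dot\eta .$$
We have $\|\dot\eta\|=O(t)$. The forms $\dot a_v$ decay exponentially along the necks, while $\dot n_e=O(t)$ pointwise. So all cross terms in $\|b\|^2$ are $O(t^{3/2})$. Let $b'$ correspond in the same way to another unit vector $\dot x'$. By Proposition 5 and the scaling of (2),
$$\|b\|^2=t+O(t^{3/2}),\qquad\int\operatorname{tr}(b\wedge b')=t\,\Omega(\dot x,\dot x')+O(t^{3/2}).\tag{15}$$

**Lemma 8.** *The harmonic projection of $b$, with respect to $h$, is $d\iota_t(\dot x)$.*

*Proof.* The form $b$ differs by some $\nabla U$ from the derivative computed in a gauge with fixed normal forms, as in §2.2. Both forms are in $L^2$. Near a pole, up to a bounded term, $U$ is a function of $s=t\sigma$ such that
$$U'+[\tilde\alpha,U]\qquad\text{and}\qquad[\tilde\gamma,U]$$
decay exponentially. Indeed these are the derivatives in $x$ of the Nahm data.

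Use a bounded gauge transformation to make $(\tilde\alpha,\tilde\gamma)=(\Theta_j,i\Lambda_j)$. The second expression shows that the part of $U$ not commuting with $\Lambda_j$ decays. The first shows that the remaining part has integrable derivative. So $U$ is bounded.

With cutoffs as in Step 1, $\nabla(\chi U)\to\nabla U$ in $L^2$. Therefore $\nabla U$ is orthogonal to the harmonic forms. $\square$

Write $|\dot x|_t^2=\iota_t^*g_t(\dot x,\dot x)$. Projection decreases norms. So Lemma 8, Proposition 7 and (15) give
$$|\dot x|_t^2\le\|b\|_h^2\le e^{4M}\|b\|^2\le t(1+C\sqrt t).\tag{16}$$

A closed $L^2$ form differs from its harmonic projection by a limit of forms $\nabla U$ with $U$ compactly supported. Such forms pair to zero under $\Omega$ with all closed $L^2$ forms. So (15) also gives
$$\iota_t^*\Omega_t(\dot x,\dot x')=t\,\Omega(\dot x,\dot x')+O(t^{3/2}).\tag{17}$$
Take $\dot x'=J\dot x$, so that $\Omega(\dot x,\dot x')=1$. Then
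$$t(1-C\sqrt t)\le|\iota_t^*\Omega_t(\dot x,J\dot x)|\le|\dot x|_t\,|J\dot x|_t .$$
Applying (16) to $J\dot x$ yields $|\dot x|_t^2\ge t(1-C\sqrt t)$. Together with (16), this is the estimate of Theorem 2.

The metrics $t^{-1}\iota_t^*g_t$ are Ricci-flat and Kähler for one fixed complex structure on $\mathcal N$. They are locally uniformly equivalent to $g$. The local Calabi estimate and its higher order versions [SW] bound all their derivatives on compact sets, so the convergence is smooth. The forms $t^{-1}\iota_t^*\Omega_t$ are holomorphic, so (17) gives their smooth convergence too. Finally $\iota_t$ is an open embedding and $g$ is complete, which gives Cheeger–Gromov convergence. $\square$

## Appendix A. The Witten Laplacian of a polynomial

The following facts are standard in Witten deformation. We include proofs of exactly what is used.

**Lemma 9.** *Let $q$ be a polynomial of degree $d\ge1$, and let $\nabla=d+dq$ act on scalar forms on $\mathbb C$.*

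1. *If $a$ is a closed Schwartz one-form, there is a unique Schwartz function $u$ such that $a-\nabla u$ is harmonic.*
2. *The space of $L^2$ harmonic one-forms has dimension at most $d-1$.*

*Proof.* Multiplication by $e^{i\operatorname{Im}q}$ is unitary and preserves the Schwartz space. So we may replace $\nabla$ by $d+df$, where $f=\operatorname{Re}q$.

(1) On functions, $\nabla^*\nabla=\Delta+|q'|^2$. The potential is bounded below by a positive constant outside a compact set. So $\nabla^*\nabla u=\nabla^*a$ has a unique finite energy solution. For every $N$, the function $|w|^{-N}$ is a supersolution for large $|w|$. The maximum principle gives $u=O(|w|^{-N})$. Interior elliptic estimates give the same decay for the derivatives of $u$.

(2) Write an $L^2$ harmonic form as $a=e^{-f}dF$, so that $\int e^{-2f}|dF|^2<\infty$. Choose a square $|x|,|y|\le\rho$ containing the critical values of $q$ in its interior. Over its complement, use $q=x+iy$ as a local coordinate.

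The set $\{x<-\rho\}$ consists of $d$ half-planes. On each of them, $F$ has a limit as $x\to-\infty$ for almost every $y$. The limit does not depend on $y$, since $\int|F_y|^2dy\to0$ along a sequence $x\to-\infty$. The $d$ limits define a linear map from harmonic forms to $\mathbb C^d/\mathbb C$. We show that it is injective.

Suppose all the limits vanish, and put $u=e^{-x}F$. Then $e^{-x}F_x=u_x+u$. Consider the horizontal lines and half-lines over the complement of the square. On one that starts at $x=-\infty$, integration by parts gives
$$\int|u|^2dx\le\int e^{-2x}|F_x|^2dx .$$
On one that starts at the square, the same holds with a bounded boundary term added. Integrating over $y$ gives $\int|u|^2|q'|^2<\infty$, so $u\in L^2(\mathbb C)$. Since $a=\nabla u$ and $\nabla^*a=0$, a cutoff argument gives $\|a\|^2=0$. $\square$

## Appendix B. Legs and Nahm's equations

It is enough to treat one block of $H_j$. So let $\mathcal O\subset\mathfrak{gl}(W)$ be the orbit of a diagonal matrix $\Lambda$ with distinct eigenvalues $\lambda_1,\dots,\lambda_r$. Let $\theta_k$ be the value of $\Theta$ on the $\lambda_k$-eigenspace, and put
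$$\beta_k=(\theta_k,\operatorname{Re}\lambda_k,\operatorname{Im}\lambda_k)\in\mathbb R^3.$$

Let $\mathcal L$ be the leg of $\mathcal O$ [Bo2, Appendix A], taken as a hyperkähler quotient with parameters $\beta_k-\beta_{k+1}$ at its closed nodes. Shift the moment maps of the open node by $\beta_1$. Normalize them, and the flat metric, as in §2.3, where the three hermitian moment maps are a fixed multiple of $(\alpha_+(0),R_+,-iR_-)$.

Since the $\lambda_k$ are distinct, $\mathcal L$ is smooth and complete. Its complex moment map $R$ identifies it with $\mathcal O$.

**Lemma 10.** *Under this identification, the metric of $\mathcal L$ is the Nahm metric of §2.3 with limit $(\Theta,i\Lambda)$.*

*Proof.* We use a theorem of Bielawski [Bie]. Suppose a compact semisimple group acts on a complete hyperkähler manifold, preserving its structure, and that the complexified action is locally transitive for one complex structure. Then the manifold is equivariantly isomorphic to the Nahm space on the half-line for some commuting limiting triple.

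Apply this to $SU(W)$ acting on $\mathcal L$. The isomorphism matches the trace-free moment maps. After restoring the constant traces, the limiting triple is therefore a value of the moment map of $\mathcal L$.

The leg equations imply $\prod_k(R-\lambda_k)=0$. By rotational symmetry, the same identity holds in every complex structure, with $\lambda_k$ replaced by the corresponding projection of $\beta_k$. So each joint eigenvalue of the limiting triple is one of the $\beta_k$. The multiplicities are those of $\Lambda$, because $R\in\mathcal O$. The triple is thus conjugate to $(\Theta,\operatorname{Re}\Lambda,\operatorname{Im}\Lambda)$. The isomorphism preserves $R$, so it is the identity on $\mathcal O$. $\square$
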